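\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\dA}{\mathbb A}
\newcommand{\dP}{\mathbb P}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Six operations without smooth atlases]{Six operations and base change theorem for stacks without smooth atlases}
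\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08 (primary), 14A20, 14F20 (secondary)}

\begin{abstract}
Liu and Zheng constructed the six operations for \'etale sheaves on higher Artin stacks, together with the base change theorem and the K\"unneth formula. We show that the smooth atlas is not needed. For a stack whose diagonal is algebraic and of finite presentation, it can be replaced by two conditions on points with values in valuation rings: local boundedness and excision. Over a Noetherian base we prove a converse. In particular, the quotient of an arbitrary groupoid of finite type, flat or not, has an extraordinary pushforward if and only if it satisfies excision. This holds for all proper groupoids and all universally open groupoids.

The main tool is a flattening theorem for groupoids, obtained from the Hilbert functor of a morphism that is not proper.
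\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The six operations for \'etale sheaves on Artin stacks were constructed by Laszlo and Olsson \cite{LO} under finiteness assumptions. Liu and Zheng \cite{LZ} removed these assumptions, allowed higher stacks, and proved base change in derived categories. Both constructions descend from schemes along a smooth atlas. Smoothness enters through Poincar\'e duality, which identifies descent data for $*$-pullback with descent data for $!$-pullback.

Many stacks have an algebraic diagonal but no smooth atlas. The simplest are quotients by groupoids that are not flat, such as classifying stacks of group schemes whose fibres jump in dimension. In this article we determine when the theory of Liu and Zheng extends to such stacks. The answer is a valuative criterion.

\subsection{Results}

Let $\Lambda$ be a nonzero commutative ring killed by an integer $n\ge1$. As in \cite[Theorem 0.1.1]{LZ}, there are two cases, which we treat together.
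\begin{itemize}
\item[(A)] All schemes are over $\dZ[1/n]$. \emph{Algebraic stack} means higher Artin stack, and atlases are smooth.
\item[(DM)] Schemes are arbitrary. \emph{Algebraic stack} means higher Deligne--Mumford stack, and atlases are \'etale.
\end{itemize}
A \emph{stack} is any sheaf of spaces on the big \'etale site of affine schemes. For a stack $X$, put
\[
\cD(X)=\varprojlim_{T\to X}\cD(T_{\text{\'et}},\Lambda),
\]
the limit along $*$-pullbacks of the unbounded derived $\infty$-categories of the affine schemes $T$ over $X$. For algebraic $X$ this is the category of \cite{LZ}. A morphism is \emph{algebraic} if its base changes to affine schemes are algebraic stacks. We consider the following condition on a morphism $f$.
\begin{itemize}
\item[$(\Delta)$] The diagonal of $f$ is algebraic and of finite presentation. In case (DM) it is also unramified.
\end{itemize}

An \emph{arc} in $Y$ is a morphism $\Spec V\to Y$, where $V$ is a valuation ring of any rank. An \emph{extension} of valuation rings is an injective local homomorphism. An extension of a pair $(V,\fp)$, with $\fp$ a prime of $V$, is an extension of $V$ together with a prime above $\fp$. A morphism $U\to Y$ is a \emph{v-cover} if every arc in $Y$ lifts to $U$ after an extension.

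\begin{definition}\leavevmode
\begin{enumerate}
\item A \emph{broken arc} in $Y$ is a pair $(V,\fp)$ together with a point of
\[
Y(V_\fp)\times_{Y(\kappa(\fp))}Y(V/\fp).
\]
The stack $Y$ is \emph{excisive} if every broken arc comes from an arc after an extension of $(V,\fp)$.
\item A stack over an affine scheme $S$ is \emph{locally bounded} if it is a union of open substacks, each admitting a v-cover by an affine $S$-scheme of finite presentation.
\item A morphism $f\colon Y\to X$ is \emph{pseudo-algebraic} if it satisfies $(\Delta)$ and, for every affine scheme $T$ over $X$, the stack $Y_T$ is excisive and locally bounded over $T$.
\end{enumerate}
\end{definition}

No flatness and no deformation theory is required. Every quasi-separated algebraic morphism locally of finite presentation is pseudo-algebraic (Lemma \ref{le:algebraic}).

By a formal procedure of Heyer and Mann \cite{HM}, the formalism of \cite{LZ} extends to all stacks. The functors $f_!$ and $f^!$ are then defined for a class $E$ of morphisms which is specified by closure properties (\S\ref{ss:extension}) and contains the algebraic morphisms locally of finite type. The content of our first theorem is that $E$ is much larger.

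\begin{theorem}[Six operations and K\"unneth formula]\label{th:main}
Every pseudo-algebraic morphism of stacks belongs to $E$. Thus, for every morphism $f\colon Y\to X$ that is pseudo-algebraic, or algebraic and locally of finite type, there is an adjoint pair
\[
f_!\colon\cD(Y)\rightleftarrows\cD(X)\colon f^!,
\]
compatible with composition and equal to that of \cite{LZ} on algebraic stacks. If a diagram of stacks
\[
\xymatrix{Y_1\ar[d]_{f_1}&Y\ar[l]_{q_1}\ar[d]^f\ar[r]^{q_2}&Y_2\ar[d]^{f_2}\\X_1&X\ar[l]_{p_1}\ar[r]^{p_2}&X_2}
\]
identifies $Y$ with $Y_1\times_{X_1}X\times_{X_2}Y_2$, and $f_1,f_2$ are such morphisms, then $f\in E$ and
\[
f_!(q_1^*-\otimes\, q_2^*-)\simeq p_1^*f_{1!}-\otimes\, p_2^*f_{2!}-.
\]
In particular, base change along arbitrary morphisms of stacks and the projection formula hold.
\end{theorem}

For the converse we use a minimal notion of pushforward. Let $f\colon Y\to S$ satisfy $(\Delta)$, with $S$ affine. A \emph{weak pushforward} for $f$ consists of maps $f_{T!}$ from isomorphism classes in $\cD(Y_T)$ to isomorphism classes in $\cD(T)$, one for each affine $S$-scheme $T$, such that
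\begin{itemize}
\item[(W1)] the maps $f_{T!}$ commute with pullback along morphisms $T'\to T$;
\item[(W2)] $f_{T!}s_!\Lambda\simeq(f_Ts)_!\Lambda$ for every $T$-morphism $s\colon Z\to Y_T$ with $Z$ affine and of finite type over $T$.
\end{itemize}
The morphisms $s$ are algebraic. Hence any extension of the theory of \cite{LZ} to $f$, by whatever method, gives a weak pushforward.

We call $Y$ \emph{countably presented} if there are affine $S$-schemes $U_1,U_2,\dots$ of finite type over $Y$ with the following property: for every affine $S$-scheme $T$ of finite type over $Y$, the morphism $U_m\times_YT\to T$ is a v-cover for all large $m$.

\begin{theorem}[Valuative criterion]\label{th:criterion}
Let $S$ be a Noetherian affine scheme, and let $f\colon Y\to S$ be locally of finite presentation and satisfy $(\Delta)$. Consider the conditions:
\begin{enumerate}
\item $Y$ is locally bounded and excisive;
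\item $f\in E$;
\item $f$ admits a weak pushforward.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $Y$ is locally bounded or countably presented, all three conditions are equivalent.
\end{theorem}

\begin{corollary}[Groupoids]\label{co:groupoid}
Let $s,t\colon R\rightrightarrows U$ be a groupoid in algebraic spaces of finite presentation over an affine scheme $S$. In case {\rm(DM)}, assume that $R\to U\times_SU$ is unramified. If $s$ is universally open or universally closed, then $[U/R]\to S$ belongs to $E$. If $S$ is Noetherian and $s$ is arbitrary, then $[U/R]\to S$ admits a weak pushforward if and only if $[U/R]$ is excisive.
\end{corollary}

\begin{corollary}[Classifying stacks]\label{co:BG}
In case {\rm(A)}, let $G$ be a group scheme of finite type over the spectrum $S$ of a Dedekind domain, and let $G^{\mathrm{fl}}$ be the schematic closure of its generic fibre. If $G_x/G^{\mathrm{fl}}_x$ is proper for every closed point $x\in S$, then $BG\to S$ belongs to $E$. Otherwise it has no weak pushforward.
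\end{corollary}

For example, over $k[\tau]$ the subgroup of $\mathrm{GL}_2$ on which $\tau$ kills the lower left entry satisfies the criterion, although it is neither open nor proper over the base. The kernel of $\tau$ on $\mathbb G_a$ does not.

Theorem \ref{th:main} follows from a descent theorem, which generalizes the smooth descent of \cite[Theorem 6.2.13]{LZ}.

\begin{theorem}[Descent]\label{th:descent}
Let $S$ be affine, and let $Y$ be an excisive stack such that $Y\to S$ satisfies $(\Delta)$. Let $g\colon U\to Y$ be a v-cover, with $U$ affine and of finite presentation over $S$. Then $g$ satisfies universal descent for $\cD$, for both $*$-pullback and $!$-pullback.
\end{theorem}

No bound on the complexes or on the cohomological dimension is assumed.

\begin{remark}
One would like to drop $(\Delta)$ as well. This is impossible: Theorem \ref{th:main} becomes false if the diagonal is only required to lie in $E$ (Proposition \ref{pr:diagonal}). We do not give a criterion when the diagonal is algebraic but not of finite presentation. We also do not know whether $(3)\Rightarrow(1)$ holds in Theorem \ref{th:criterion} for stacks that are neither locally bounded nor countably presented. Adic coefficients are not treated.
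\end{remark}

\subsection{Why valuation rings?}

Let $g\colon U\to Y$ be as in Theorem \ref{th:descent}. If $Y$ were a scheme, we would flatten $g$ by blowing up $Y$. Here $Y$ can be seen only through $U$, and a flattening of $U\times_YU\to U$ has no reason to descend. We therefore need a canonical flattening.

Along an arc in $Y$, the generic fibre of $g$ has a unique flat limit. We let $Y'\to Y$ parametrize all such limits. Excision allows two arcs to be composed, so a limit of limits is again a limit. This makes $Y'\to Y$ behave like a proper morphism, although it is not representable. Over $Y'$ there is a flat surjective family mapping to $U$. Descent along $g$ thus reduces to proper descent and flat descent over an arbitrary stack.

For the converse, we use that a specialization in a Noetherian scheme can be realized by valuation rings of different ranks. The specialization maps of an \'etale sheaf do not depend on this choice. Applied to $f_!K$, this forces broken arcs to glue.

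\subsection{About this work}

The construction of \cite{LZ} has been reformulated by Mann \cite{Man} and by Cnossen, Lenz and Linskens \cite{CLL}. Extensions of other formalisms to geometric stacks appear in \cite{Cho,Hor}. The closest earlier results are the extension theorems of Mann \cite{Man}, Scholze \cite{Sch} and Heyer--Mann \cite{HM}. They define $f_!$ once a cover satisfying $!$-descent is given, and they show that cohomologically smooth covers and descendable cohomologically proper covers qualify. We use their theory as our starting point. What we add is the construction of such covers from valuative data, and the converse.

Our excision condition is a weak form of the one by which Bhatt and Mathew characterize arc-sheaves \cite[Theorem 4.1]{BM}; they credit Huber and Kelly for a related idea. The use of ultraproducts of valuation rings also comes from \cite{BM}. For schemes, $*$-descent along v-covers is known in several forms \cite{Ryd,BM,HS}.

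The refinement of flat covers in \S\ref{ss:flat} is the quasi-section argument of Artin \cite{Art}, extended to higher stacks by To\"en \cite{Toe}. Descendability is due to Mathew \cite{Mat}. Flattening by a Hilbert functor is classical for projective morphisms \cite{RG}. Its use without properness was suggested by the extension theorem of Hansen and Scholze for locally acyclic sheaves over valuation rings \cite{HS}.

\subsection{Structure of the article}

Chapter \ref{s:descent} recalls the class $E$ and proves proper and flat descent over arbitrary stacks. Chapter \ref{s:hilbert} studies the Hilbert functor. Chapter \ref{s:existence} proves Theorems \ref{th:descent} and \ref{th:main}, and Chapter \ref{s:necessity} proves Theorem \ref{th:criterion}. Chapter \ref{s:examples} contains the corollaries and the counterexample.

\subsection{Conventions and notation}

\begin{itemize}
\item We fix universes so that affine schemes form a small site. Base change to $T$ is indicated by a subscript. Quotient stacks are formed for the \'etale topology.
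\item As in \cite[\S5.4]{LZ}, finite presentation includes quasi-compactness of all iterated diagonals. A Deligne--Mumford morphism is unramified if it is so on \'etale atlases. A stack is locally of finite presentation over $S$ if it preserves filtered colimits of $\mathcal O(S)$-algebras.
\item We write $|X|$ for the set of field-valued points of $X$ up to field extension. A subset is \emph{closed} if its preimage in every affine scheme is closed. For $A\subseteq|X|$, the substack $X_A$ consists of the morphisms $T\to X$ with image in $A$.
\item A subset of an affine scheme is pro-constructible if and only if it is the image of an affine scheme. Its closure then consists of the specializations of its points \cite[\S\S1.9--1.10]{EGA}. Specializations in schemes are realized by arcs. These facts are applied to algebraic stacks through atlases.
\end{itemize}

\section{Descent over arbitrary stacks}\label{s:descent}

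This chapter supplies two kinds of covers whose target may be any stack.

\subsection{The extension to stacks}\label{ss:extension}

By \cite[\S6.1, Theorem 6.2.13]{LZ}, $\cD$ is a six-functor formalism on algebraic stacks, with $!$-functors for morphisms locally of finite type, and it satisfies descent for atlases. Sheaves on the site of algebraic stacks are the same as stacks, by repeated use of \cite[Proposition 4.1.1]{LZ}. Hence \cite[Theorem 3.4.11]{HM} extends $\cD$ to a six-functor formalism on all stacks, with $!$-functors for a class $E$. This means a lax symmetric monoidal functor on correspondences, so the K\"unneth formula holds for morphisms in $E$.

A \emph{cover} is a morphism $Z\to Y$ in $E$ such that, after any base change, $\cD(Y)$ is the limit of $\cD$ over the \v Cech nerve, for $*$-pullback and for $!$-pullback. An algebra in $\cD(Y)$ is \emph{descendable} if the thick tensor ideal it generates contains $\Lambda$. We also use the \emph{prim} morphisms of \cite[\S4.5]{HM}, a subclass of $E$ expressing cohomological properness. We need only the following facts.
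\begin{enumerate}[label=(E\arabic*)]
\item The class $E$ is stable under composition, base change and diagonals. A morphism lies in $E$ if its base changes to affine schemes do. Algebraic morphisms locally of finite type lie in $E$.
\item A morphism $f\colon Y\to X$ lies in $E$ if its restrictions to the members of an open covering of $Y$ do, or if $fg\in E$ for some cover $g$.
\item If $Y\to S$ lies in $E$ and $S$ is affine, then $!$-descent holds along some family $U_\alpha\to Y$ of affine $S$-schemes of finite type.
\item Covers are stable under composition and base change. If $gh$ is a cover and $g\in E$, then $g$ is a cover. Surjective algebraic morphisms that are smooth in case (A), or \'etale in case (DM), are covers.
\item Prim morphisms are stable under composition and base change, and include the proper morphisms of schemes. Primness can be checked after base change along an epimorphism of stacks, in particular on affine schemes. For $p$ prim, $p_*\simeq p_!(\delta_p\otimes-)$ with $\delta_p=\mathrm{pr}_{2*}\Delta_{p!}\Lambda$, and $p_*$ satisfies base change and the projection formula.
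\item Let $p\colon Z\to Y$ be prim with $p_*\Lambda$ descendable. Then $p$ is a cover, and a morphism $f\colon Y\to X$ is prim as soon as $fp$ is.
\end{enumerate}
Here (E1)--(E3) come from \cite[Theorem 3.4.11]{HM}, after refining algebraic stacks by atlases. Fact (E4) is \cite[Lemma 3.3.2]{LZ}, together with \cite[Lemma 4.7.1]{HM} and Poincar\'e duality \cite[Theorem 6.2.9]{LZ}. For (E5) see \cite[\S\S4.5--4.6]{HM}, and for (E6) see \cite[Lemma 4.7.4, Corollary 4.7.5]{HM}.

\subsection{Weakly proper covers}

\begin{definition}
A monomorphism $Z\to X$ is \emph{weakly closed} if, for every affine scheme $T$ over $X$, there is a closed subset $F\subseteq T$ such that a reduced $T$-scheme lifts to $Z$ exactly when its image lies in $F$. A morphism is \emph{weakly proper} if it is prim and its diagonal is weakly closed.
\end{definition}

Weakly closed morphisms are stable under composition and base change. For $A\subseteq|X|$ closed, $X_A\to X$ is weakly closed.

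\begin{lemma}\label{le:closed}
A weakly closed morphism $i\colon Z\to X$ is prim. If it is surjective on points, then $i_*\Lambda\simeq\Lambda$ and $i$ is a cover.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. The base changes of $h\colon F_{\mathrm{red}}\to Z$ to affine schemes are surjective closed immersions. So $h$ is prim, and $h_*\Lambda\simeq\Lambda$ by topological invariance of the \'etale site. Since $ih$ is a closed immersion, the assertions follow from (E6).
\end{proof}

\begin{lemma}\label{le:strata}
Let $p\colon Y'\to Y$ be weakly proper. Suppose given closed subsets $\emptyset=A_0\subseteq\dots\subseteq A_r=|Y|$ and $B_1,\dots,B_r\subseteq|Y'|$ such that every geometric point of $A_i\setminus A_{i-1}$ has exactly one lift lying in $B_i$. Then $p_*\Lambda$ is descendable.
\end{lemma}

\begin{proof}
The morphism $q_i\colon Y'_{B_i}\to Y$ is weakly proper. Its fibre at a geometric point $y$ of $A_i\setminus A_{i-1}$ has a section, which is weakly closed and surjective on points. By Lemma \ref{le:closed} and base change, $\Lambda\to q_{i*}\Lambda$ is an equivalence at $y$.

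Let $L_i\in\cD(Y)$ be the extension by zero of $\Lambda$ from $A_i\setminus A_{i-1}$. Stalks detect equivalences, so $L_i\simeq L_i\otimes q_{i*}\Lambda$. This is a $p_*\Lambda$-module, hence a retract of $L_i\otimes p_*\Lambda$. Finally, $\Lambda$ is a successive extension of the $L_i$.
\end{proof}

\subsection{Flat covers}\label{ss:flat}

\begin{lemma}\label{le:finite}
Let $B$ be affine of finite type over $\dZ$. Every finite locally free surjection $p\colon C\to B$ is a cover.
\end{lemma}

\begin{proof}
By (E4) we may work \'etale locally, and assume that $B$ carries a primitive third or fourth root of unity. Then all locally closed subschemes of $B$ have finite cohomological dimension for torsion sheaves \cite[Expos\'e X, Th\'eor\`eme 6.2]{SGA}.

Stratify $B$ so that $p$ is finite \'etale up to a universal homeomorphism over each stratum $j\colon B'\to B$. On $B'$ the fibre of $\Lambda\to p_*\Lambda$ is $I=Q[-1]$, with $Q$ locally free of finite rank. The map $I^{\otimes r}\to\Lambda$ is a class in $H^r(B',(Q^\vee)^{\otimes r})$, so it vanishes for large $r$. Hence $\Lambda$ is a retract of its cofibre, which lies in the thick ideal generated by $j^*p_*\Lambda$. By the projection formula, $j_!\Lambda$ lies in the thick ideal generated by $p_*\Lambda$. Thus $p_*\Lambda$ is descendable, and (E6) applies.
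\end{proof}

\begin{proposition}\label{pr:flat}
Let $Y$ be a stack, and let $g\colon Z\to Y$ be algebraic, flat, surjective and of finite presentation. In case {\rm(DM)}, assume that there is an unramified $Y$-morphism $Z\to\dA^N_Y$. Then $g$ is a cover.
\end{proposition}

\begin{proof}
For $d\ge1$, let $B_d$ be the affine scheme of commutative algebra structures on $\mathcal O^d$, and let $C_d\to B_d$ be the spectrum of the universal algebra. Let $M_d(Z/Y)$ be the stack whose points over $T\to Y$ are a morphism $T\to B_d$ and a $Y$-morphism $C_d\times_{B_d}T\to Z$. Put $M(Z/Y)=\coprod_dM_d(Z/Y)$.

Weil restriction along a finite locally free morphism commutes with limits and preserves epimorphisms of \'etale sheaves. It also preserves affine morphisms of finite presentation, and their smoothness, \'etaleness or unramifiedness. By induction on the level of $Z$, the morphism $M(Z/Y)\to Y$ is therefore algebraic, and $M(-/Y)$ preserves smooth, \'etale and unramified morphisms.

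Call a geometric point $c\colon C\to Z_y$ of $M(Z/Y)$ \emph{regular} if it lifts to a regular closed immersion into an affine scheme $W$ smooth over $Z_y$. Any other lift to a closed immersion into such a scheme $W'$ is then regular. Indeed, both lifts come from a map to a scheme smooth over $W\times_{Z_y}W'$, and being a local complete intersection morphism is unaffected by composition with a smooth morphism.

Let $T$ be affine over $Y$, and let $W\to Z_T$ be smooth with $W$ affine. The closed immersions that are regular on fibres form an open subscheme $M^\circ(W/T)$ of $M(W/T)$. It is smooth over $T$: since $W$ is flat, any lift of a regular sequence on a fibre cuts out a flat subscheme \cite[11.3.8]{EGA}. The morphisms $M^\circ(W/T)\to M(Z_T/T)$ are smooth. The union of their images is the set of regular points, because every point lifts to a closed immersion after multiplying $W$ by an affine space.

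The regular points therefore form an open substack $M^\circ\subseteq M(Z/Y)$ that is smooth over $Y$. It surjects onto $Y$: take a system of parameters at a Cohen--Macaulay closed point of an atlas of $Z_y$. In case (A), put $Y_1=M^\circ$.

In case (DM), the part of $M^\circ$ of degree $d$ has an unramified morphism to $Y\times B_d\times\dA^{Nd}$, hence to some $\dA_Y^{N'}$. It is covered by the open substacks $M_I$ on which the coordinate projection to $\dA^I_Y$ is \'etale. The pullback of $M_I$ along $(\mu_r)^I_{\dZ[1/r]}\to\dA^I$ is \'etale over $Y$. Let $Y_1$ be the disjoint union of these pullbacks over all $d$, $I$ and $r$. It surjects onto $Y$, since points whose coordinates are roots of unity are dense in affine space over an algebraically closed field.

In both cases $Y_1\to Y$ is a cover by (E4). The universal finite scheme $C\to Y_1$ is a cover by Lemma \ref{le:finite}. The composite $C\to Y$ factors through $g$, so $g$ is a cover.
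\end{proof}

\section{The Hilbert functor without properness}\label{s:hilbert}

For an algebraic morphism $X\to Y$ of finite presentation, let $\cH(X/Y)$ be the stack over $Y$ whose sections over $T\to Y$ are the closed substacks of $X_T$ that are flat and of finite presentation over $T$. They are not required to be proper. Write $\cH_m$ for $\cH(\dA^m)$ over the base ring. These functors are not representable. We show that their bounded closed parts are nevertheless weakly proper.

\subsection{Closed conditions}

\begin{lemma}\label{le:compare}
Let $X$ be an algebraic stack of finite presentation over an affine scheme $T$. Let $Z_1,Z_2\subseteq X$ be closed substacks of finite presentation, with $Z_1$ flat over $T$. The condition $Z_{1,T'}\subseteq Z_{2,T'}$ defines a weakly closed subfunctor of $T$.
\end{lemma}

\begin{proof}
Passing to an atlas and using Noetherian approximation, we may assume that $X$ is affine and $T$ is Noetherian. Let $J\subseteq B=\mathcal O(Z_1)$ be the ideal of $Z_1\cap Z_2$. The set $F$ of primes $\fp$ such that $J$ maps to zero in $B\otimes\kappa(\fp)$ is constructible \cite[9.6.1]{EGA}. By flatness $B/\fp B$ injects into $B\otimes\kappa(\fp)$, so $\fp\in F$ if and only if $J\subseteq\fp B$. Hence $F$ is closed. If $\fp_1,\dots,\fp_r$ are its generic points, then $J\subseteq\bigcap\fp_iB=(\bigcap\fp_i)B$. So the inclusion holds over $F_{\mathrm{red}}$.
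\end{proof}

\begin{lemma}\label{le:embedding}
The diagonal of $\cH(X/Y)\to Y$ is weakly closed. If $Y=T$ is affine, $W\to X$ is an affine atlas, and $W\subseteq\dA^m_T$ is a closed immersion, then
\[
\cH(X/T)\to T\times\cH_m,\qquad Z\mapsto Z\times_XW,
\]
is weakly closed.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{le:compare} applied twice. By descent, the displayed map identifies $\cH(X/T)$ with the subfunctor of subschemes that lie in $W$ and whose two preimages in $W\times_XW$ agree. Lemma \ref{le:compare} applies to both conditions.
\end{proof}

\begin{lemma}\label{le:limit}
Let $X$ be an algebraic stack of finite presentation over a valuation ring $V$. Every closed substack of the generic fibre extends uniquely to a point of $\cH(X/V)$ over $V$.
\end{lemma}

\begin{proof}
Flat means torsion-free over $V$, so the only candidate is the schematic closure. It is of finite presentation, since a flat algebra of finite type over a domain is so \cite[I, 3.4.7]{RG}.
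\end{proof}

\subsection{Bounded parts}

The \emph{Hilbert polynomial} of a point $Z\subseteq\dA^m_k$ of $\cH_m$ is that of its schematic closure in $\dP^m_k$. We order polynomials by their values at large integers. Intersection with $\dA^m$ defines a morphism $\Hilb^\Phi(\dP^m)\to\cH_m$ from the usual projective Hilbert scheme.

\begin{lemma}\label{le:polynomials}
Let $T$ be affine and $Z\subseteq\dA^m_T$ closed and of finite presentation. The fibres of $Z$ have only finitely many Hilbert polynomials.
\end{lemma}

\begin{proof}
By approximation and Noetherian induction, we may assume that $T$ is Noetherian and integral, and we may shrink it. Let $\overline Z$ be the closure of $Z$ in $\dP^m_T$. After shrinking, $\overline Z$ and its Cartier divisor at infinity are flat over $T$. That divisor is then Cartier on every fibre, so $\overline Z_t$ is the closure of $Z_t$. The Hilbert polynomial is thus constant.
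\end{proof}

\begin{proposition}\label{pr:bounded}
Let $T$ be affine and $F\to T\times\cH_m$ weakly closed. If the points of $F$ have only finitely many Hilbert polynomials, then $F\to T$ is weakly proper.
\end{proposition}

\begin{proof}
The diagonal is weakly closed by Lemma \ref{le:embedding}. Let $\Phi_1<\dots<\Phi_r$ be the polynomials. Put $H=\coprod_i\Hilb^{\Phi_i}(\dP^m)$ and $F'=F\times_{\cH_m}H$. The morphisms $F'\to T\times H$ and $F'\to F\times H$ are weakly closed. Hence $F'\to T$ is prim, and $p\colon F'\to F$ is weakly proper and sends closed subsets to closed subsets.

Let $B_i\subseteq|F'|$ be the part over $\Hilb^{\Phi_i}(\dP^m)$, and let $A_i=p(B_1\cup\dots\cup B_i)$. A subscheme of $\dP^m_k$ with affine part $Z$ contains the closure of $Z$. Its Hilbert polynomial is therefore at least that of $Z$, with equality only if it is the closure. So $A_i\setminus A_{i-1}$ consists of the points with polynomial $\Phi_i$, and each of them has exactly one lift in $B_i$. By Lemma \ref{le:strata}, $p_*\Lambda$ is descendable. By (E6), $F\to T$ is prim.
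\end{proof}

\section{Construction of the operations}\label{s:existence}

In this chapter we flatten a v-cover of an excisive stack and deduce Theorems \ref{th:descent} and \ref{th:main}.

\subsection{Composition of arcs}

\begin{lemma}\label{le:compose}
Let $\gamma_i\colon\Spec V_i\to Y$ $(i=1,2)$ be arcs. Suppose given an equivalence, over some field $k$, between the special point of $\gamma_1$ and the generic point of $\gamma_2$. Then there is a broken arc whose two halves are extensions of $\gamma_1$ and $\gamma_2$, glued by the given equivalence. If $Y$ is excisive, it can be chosen to come from an arc, which we call a \emph{composite} of $\gamma_1$ and $\gamma_2$.
\end{lemma}

\begin{proof}
Choose an extension $V_1'$ of $V_1$ whose residue field $k'$ contains $k$, and an extension $V_2'$ of $V_2$ with fraction field $k'$. Take the valuation ring $V=V_1'\times_{k'}V_2'$, with $\fp$ the kernel of $V\to V_2'$.
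\end{proof}

Until the end of \S\ref{ss:flattening}, $Y$ is an excisive stack and $g\colon U\to Y$ is an algebraic v-cover of finite presentation, with $U$ affine. For $A\subseteq|Y|$, let $A^+$ be the set of special points of arcs with generic point in $A$.

\begin{lemma}\label{le:closure}
If $A$ is the image of a pro-constructible subset of $U$, then $A^+$ is closed.
\end{lemma}

\begin{proof}
Since $g$ is quasi-compact and algebraic, the image of a pro-constructible subset of $U$ has pro-constructible preimage in every affine scheme over $Y$. In particular $g^{-1}(A)$ is pro-constructible. As arcs lift to $U$, the set $A^+$ is the image of the closure of $g^{-1}(A)$. So its preimage in every affine scheme is pro-constructible. That preimage is stable under specialization by Lemma \ref{le:compose}, hence closed.
\end{proof}

\subsection{Flattening}\label{ss:flattening}

\begin{theorem}\label{th:flattening}
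There exist a weakly proper morphism $\pi\colon Y'\to Y$ with $\pi_*\Lambda$ descendable, and a closed substack $Z\subseteq U\times_YY'$ that is flat, surjective and of finite presentation over $Y'$.
\end{theorem}

\begin{proof}
Put $H=\cH(U/Y)$. For an arc $\gamma\colon\Spec V\to Y$, write $U_\gamma=U\times_Y\Spec V$, and let $Z_\gamma\subseteq U_\gamma$ be the closure of the generic fibre. By Lemma \ref{le:limit}, $Z_\gamma$ defines an arc in $H$, and its formation commutes with extension and localization of $V$. For a closed subset $N\subseteq|Y|$, let $L(N)\subseteq|H|$ be the set of special points of the $Z_\gamma$, where $\gamma$ runs over the arcs in $N$.

Fix an affine atlas $W\to U\times_YU$. We regard $W$ as a $U$-scheme through the second projection and embed it in $\dA^m_U$.

\smallskip
\emph{Step 1. The set $L(N)$ is the image of a projective $U$-scheme.}
Let $P=U\times\coprod_\Phi\Hilb^\Phi(\dP^m)$, where $\Phi$ runs over the Hilbert polynomials of the fibres $W_u$. There are finitely many by Lemma \ref{le:polynomials}. Let $\Sigma\subseteq P$ be the constructible set of points $(u,\overline Z)$ with $\overline Z\cap\dA^m=W_u$. Let $P_N\subseteq P$ be the reduced closure of the part of $\Sigma$ above $N$. By Lemma \ref{le:embedding}, $P_N\to U\times\cH_m$ factors through $H_U$. This gives a morphism $P_N\to H$.

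A point of $P_N$ is the special point of an arc in $P_N$ with generic point in $\Sigma$. This arc gives an arc $\gamma$ in $N$ and a flat closed substack of $U_\gamma$ containing the generic fibre. That substack is $Z_\gamma$. Conversely, an arc in $N$ lifts to $U$ after an extension. Its generic point then lifts to $\Sigma$, and the arc lifts to $P_N$ by properness. So the image of $P_N$ is $L(N)$.

\smallskip
\emph{Step 2. The set $L(N)$ is closed.}
Let $T$ be affine over $Y$. The preimage of $L(N)$ in $|H_T|$ is the image of the quasi-compact algebraic stack $P_N\times_YT$. It is therefore the image of an affine scheme $P'\to H_T$. Now let $T\to H$ be a morphism, that is, a section of $H_T$. This section is weakly closed, so its preimage in $|P'|$ is closed. Hence the preimage of $L(N)$ in $T$ is pro-constructible.

It remains to prove stability under specialization. Let $(\beta,Z')$ be an arc in $H$ whose generic point is the special point of $(\gamma,Z_\gamma)$, with $\gamma$ an arc in $N$. Thus there is an equivalence between the special point of $\gamma$ and the generic point of $\beta$ that matches the fibres of $Z_\gamma$ and $Z'$. Use it to form a composite $\delta\colon\Spec V\to Y$, with prime $\fp$. Over $V_\fp$, the substack $Z_\delta$ is the pullback of $Z_\gamma$. Over $V/\fp$, it is therefore flat with the same generic fibre as the pullback of $Z'$. By Lemma \ref{le:limit} the two agree. So the special point of $(\beta,Z')$ is that of $(\delta,Z_\delta)$, and lies in $L(N)$.

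\smallskip
\emph{Step 3. Definition of $Y'$ and $Z$.}
Let $Y'=H_{L(|Y|)}$, and let $Z$ be the universal substack. For $T$ affine over $Y$, Step 2 and Lemma \ref{le:embedding} show that $Y'_T$ is weakly closed in some $T\times\cH_{m'}$. Its points come from an affine scheme, so they have finitely many Hilbert polynomials. By Proposition \ref{pr:bounded}, $\pi\colon Y'\to Y$ is weakly proper.

For every arc $\gamma$, the stack $U_\gamma$ has a section after an extension. A section factors through $Z_\gamma$, so the special fibre of $Z_\gamma$ is nonempty. Thus $Z\to Y'$ is surjective.

\smallskip
\emph{Step 4. A filtration of $Y$.}
Call an arc $\gamma$ \emph{flat} if $U_\gamma$ is flat, that is, if $Z_\gamma=U_\gamma$. This property is unchanged by extension. Put $N_0=|Y|$, and let $N_{j+1}$ be the set of special points of non-flat arcs in $N_j$.

Suppose that $N_j$ is closed, and let $A\subseteq|Y|$ be the image of $P_{N_j}\setminus\Sigma$. By Step 1, $A$ consists of the special points of the arcs $\gamma$ in $N_j$ for which $Z_\gamma$ and $U_\gamma$ have different special fibres. We claim that $N_{j+1}=A^+$.

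A composite whose first half is not flat is not flat, so $A^+\subseteq N_{j+1}$. Conversely, let $\gamma$ be a non-flat arc in $N_j$. The ideal of $Z_\gamma$ is nonzero and of finite type. Its formation commutes with base change, since $Z_\gamma$ is flat. By Nakayama's lemma, the fibres of $Z_\gamma$ and $U_\gamma$ differ at some prime $\fq$. The image of $\fq$ lies in $A$, so the special point of $\gamma$ lies in $A^+$. This proves the claim, and $N_{j+1}$ is closed by Lemma \ref{le:closure}.

\smallskip
\emph{Step 5. The filtration is finite.}
By Noetherian approximation and generic flatness, there are closed subsets $U=F_0\supseteq\dots\supseteq F_r=\emptyset$ such that $W$ is flat over each reduced stratum $F_i\setminus F_{i+1}$. An arc in $U$ whose generic and special points lie in the same stratum factors through it, and so gives a flat arc in $Y$.

By induction and Lemma \ref{le:compose}, every point of $N_j$ is the special point of an arc $\Spec V\to Y$ with primes $\fq_0\subset\dots\subset\fq_j$ such that none of the arcs $\Spec(V/\fq_{i-1})_{\fq_i}\to Y$ is flat. This persists after an extension, so we may assume that the arc lifts to $U$. The primes $\fq_0,\dots,\fq_j$ then map to $j+1$ different strata. Hence $N_r=\emptyset$.

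Finally, a geometric point $y$ of $N_j\setminus N_{j+1}$ has exactly one lift in the closed set $L(N_j)$, namely the whole fibre $U_y$. By Lemma \ref{le:strata}, $\pi_*\Lambda$ is descendable.
\end{proof}

\subsection{Descent and the K\"unneth formula}

\begin{proof}[Proof of Theorem \ref{th:descent}]
The morphism $g$ factors as $U\to Y\times_SU\to Y$, where the first arrow is a base change of the diagonal. So $g$ is algebraic and of finite presentation, and Theorem \ref{th:flattening} applies.

By (E6), $\pi\colon Y'\to Y$ is a cover. In case (DM), the morphism $Z\to Y'\times_SU$ is unramified, and $U$ embeds in some $\dA^N_S$. So in both cases $Z\to Y'$ is a cover by Proposition \ref{pr:flat}. The composite $Z\to Y$ factors through $g$. Hence $g$ is a cover by (E4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f\colon Y\to X$ be pseudo-algebraic. By (E1) we may assume that $X$ is affine. Open substacks of an excisive stack are excisive. By (E2) we may therefore assume that there is a v-cover $g\colon U\to Y$ with $U$ affine and of finite presentation over $X$. Then $g$ is a cover by Theorem \ref{th:descent}, and $fg\in E$. By (E2), $f\in E$. The remaining assertions hold for all morphisms in $E$, as recalled in \S\ref{ss:extension}.
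\end{proof}

\section{Necessity of the valuative conditions}\label{s:necessity}

Throughout this chapter, $S$ is a Noetherian affine scheme, and $f\colon Y\to S$ is locally of finite presentation and satisfies $(\Delta)$. A \emph{chart} is an $S$-morphism to $Y$ from an affine $S$-scheme of finite type. Charts are algebraic and of finite presentation, and every morphism from an affine scheme to $Y$ factors through one.

For charts $U_0$ and $U$, write $U_0\ll U$ if every arc in $Y$ with special point in the image of $U_0$ lifts to $U$ after an extension. We consider the condition
\begin{itemize}
\item[(B)] for every chart $U_0$ there is a chart $U$ with $U_0\ll U$.
\end{itemize}
We first establish (B), and then use it to prove excision.

\subsection{Ultraproducts and partial sections}

\begin{lemma}\label{le:product}
Let $Q$ be an algebraic stack of finite presentation over an affine scheme $T$, and let $(A_i)$ be a family of strictly henselian local rings. Then $Q(\prod A_i)\to\prod Q(A_i)$ is an equivalence.
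\end{lemma}

\begin{proof}
We use induction on $k\ge-2$ such that $Q\to T$ is $k$-truncated. For $k=-2$, the stack $Q$ is affine. In general, the induction hypothesis applied to the base changes of the diagonal to $\Spec\prod A_i$ shows that the map is a monomorphism. It is essentially surjective, because all the $A_i$-points lift to one affine atlas.
\end{proof}

An ultraproduct of pairs $(W_i,\fq_i)$, each a valuation ring with a prime, is again such a pair $(W_\omega,\fq_\omega)$. Its localization, quotient and residue field at $\fq_\omega$ are the corresponding ultraproducts.

We will often write a valuation ring $V$ over $S$ as the directed union of finitely generated $\mathcal O(S)$-subalgebras $A_\lambda$, and fix an ultrafilter $\omega$ containing all the sets $\{\lambda\ge\lambda_0\}$. Any homomorphisms $A_\lambda\to W_\lambda$ then induce $V\to W_\omega$. This is an extension if each $W_\lambda$ dominates the localization of $A_\lambda$ at the centre of $V$.

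Let $T$ be an affine $S$-scheme, $T_1$ an open subscheme, and $T_2$ a closed subscheme. Let $P=T_1\cup T_2$ be their union as subsheaves of $T$. A \emph{partial section} is a $T$-morphism $\sigma\colon P\to Y_T$. It consists of sections over $T_1$ and $T_2$ and an equivalence between them over $T_1\cap T_2$.

For an affine scheme $T'$ over $Y_T$, put $Q=T'\times_{Y_T}P$. Let $Q_1,Q_2,Q_{12}$ be the preimages in $Q$ of $T_1,T_2,T_1\cap T_2$. They are algebraic and locally of finite type over $T'$. Let $C$ be the closure of $|Q_1|\setminus|Q_2|$ in $|Q_1|$, and put $\partial Q=C\cap|Q_2|$. This is a closed subset of $|Q_{12}|$.

\begin{lemma}\label{le:partial}
If $\partial Q$ is closed in $|Q_2|$ for every $T'$, then $\sigma\in E$.
\end{lemma}

\begin{proof}
A morphism from an affine scheme to $Q$ factors locally through $Q_1$ or $Q_2$. So $C$ is closed in $|Q|$, and $Q$ is the union of the open substacks $Q_1$ and $Q\setminus C$. The closed immersion $Q_2\setminus\partial Q\to Q\setminus C$ is surjective, hence a cover. By (E2), $Q\to T'$ lies in $E$. We conclude by (E1).
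\end{proof}

\subsection{Boundedness}

\begin{proposition}\label{pr:B}
Condition {\rm(B)} holds in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $Y$ is locally bounded;
\item $f\in E$;
\item $Y$ is countably presented and $f$ admits a weak pushforward.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (a) holds because $U_0$ is quasi-compact, and an arc lies in every open substack containing its special point.

Fix a chart $U_0$. Call an arc a \emph{test arc} if its ring is a strictly henselian discrete valuation ring and its special point lies in the image of $U_0$. We claim that $U_0\ll U$ as soon as all test arcs lift to $U$ after extension.

Indeed, an arc $\Spec V\to Y$ with special point in the image of $U_0$ factors through a chart $\Spec A$ with $A\subseteq V$. For each $A_\lambda\supseteq A$, choose a strictly henselian discrete valuation ring dominating the localization of $A_\lambda$ at the centre of $V$. It defines a test arc, so it has a strictly henselian extension $W_\lambda$ that lifts to $U\times_Y\Spec A$. By Lemma \ref{le:product}, the extension $W_\omega$ of $V$ lifts as well.

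We also note that if a test arc $\Spec W\to Y$ does not lift to $U$ after any extension, then $U_W$ contains no arc from its generic fibre to its special fibre. Both fibres are then open and closed in $|U_W|$.

\smallskip
(b) Take a family $(U_\alpha)$ as in (E3). For a finite set $J$ of indices, let $g_r\colon U_{J,r}\to Y$ be the \v Cech nerve of $U_J=\coprod_{\alpha\in J}U_\alpha$, and put $K_J=\varinjlim_rg_{r!}g_r^!\Lambda$. By $!$-descent, $\Lambda\simeq\varinjlim_JK_J$. Since $U_0$ is quasi-compact, there is a $J$ such that $\mathrm H^0(K_J)\to\Lambda$ is surjective on $U_0$.

Suppose that a test arc $\Spec W\to Y$ does not lift to $U_J$. The object $K_J$ lies in the image of the functor
\[
\varinjlim_r\cD(U_{J,r})\to\cD(Y),
\]
where the colimit is taken along $!$-pushforwards in presentable $\infty$-categories. By base change, $K_J|_W$ lies in the image of the analogous functor over $W$. Over $W$ the \v Cech nerve is the disjoint union of two simplicial stacks, one above the generic point and one above the closed point. Therefore $K_J|_W\simeq j_!K'\oplus i_*K''$, where $j$ and $i$ are the inclusions of these points. Every map of sheaves $i_*\mathrm H^0(K'')\to\Lambda$ is zero. So $\mathrm H^0(K_J)\to\Lambda$ vanishes at the closed point, a contradiction.

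\smallskip
(c) Let $(U_m)$ be a countable presentation, and suppose that $U_0\ll U_m$ fails for all $m\ge1$. Choose test arcs $\gamma_m\colon\Spec W_m\to Y$ such that $\gamma_m$ does not lift to $U_m$. Enlarging the residue fields $k_m$, we may assume that the special points lift to $U_0$. Put
\[
T=\Spec\prod W_m,\qquad T_1=\coprod\Spec W_m,\qquad T_2=\Spec\prod k_m.
\]
Here $T_2$ is defined by one element $\varpi$, whose components are uniformizers. Since $U_0$ is affine, the special points define a morphism $T_2\to U_0\to Y$. With the $\gamma_m$, it gives a partial section $\sigma$.

Let $T'$ be affine over $Y_T$. For large $m$, all arcs in $T'$ lift to $U_m$. For such $m$, the part of $Q_1$ above $W_m$ contains no arc from the generic to the special fibre. Hence $\partial Q$ lies above finitely many of the points $\Spec k_m$. These are open and closed in $T_2$, so $\partial Q$ is closed in $|Q_2|$. By Lemma \ref{le:partial}, $\sigma\in E$.

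Put $F=\mathrm H^0(f_{T!}\sigma_!\Lambda)$. By (W1) and (W2), $F$ is isomorphic to $\Lambda$ on each $\Spec W_m$ and on $T_2$, and it vanishes outside $T_1\cup T_2$. Choose a point of $T_2\setminus T_1$. It has an affine \'etale neighbourhood $N\to T$ with a section $x\in F(N)$ equal to $1$ above $T_2$.

The part of the support of $x$ where $\varpi\ne0$ is quasi-compact and maps into $T_1$. It therefore lies above finitely many $\Spec W_m$. On the other hand, the image of $N$ contains $\Spec k_m$ for infinitely many $m$. For each such $m$, the support of $x$ has a point above the generic point of $W_m$, because $F$ is constant on $\Spec W_m$. This is a contradiction.
\end{proof}

\subsection{Excision}

\begin{proposition}\label{pr:excision}
If {\rm(B)} holds and $f$ admits a weak pushforward, then $Y$ is excisive.
\end{proposition}

\begin{proof}
A \emph{datum} consists of an affine $S$-scheme $T=\Spec A$ of finite type, elements $a,b\in A$, and a partial section $\sigma$ with $T_1=\Spec A[1/a]$ and $T_2=\Spec A/b$. The stacks $Q_1,Q_2,Q_{12}$ are then of finite presentation over $T'$.

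A \emph{flag} for the datum is a valuation ring $W$ over $A$ with a prime $\fq$ such that $a\notin\fq$ and $b\in\fq$. It is \emph{strict} if $a$ is not a unit and $b\ne0$ in $W$. A flag defines a broken arc in $P$, hence in $Y$. We call the flag \emph{good} if the broken arc in $Y$ comes from an arc after an extension. A flag whose broken arc lifts to some $Q$ is good, because $Q\to Y$ factors through the affine scheme $T'$, and $W=W_\fq\times_{\kappa(\fq)}W/\fq$.

Consider a broken arc in $Y$ over $(V,\fp)$. We may assume that $\fp$ is neither zero nor maximal. The diagram $V_\fp\to\kappa(\fp)\leftarrow V/\fp$ is the filtered colimit of the diagrams $A[1/a]\to A[1/a]/b\leftarrow A/b$, where $A\subseteq V$ is finitely generated, $a\notin\fp$ and $b\in\fp$. So the broken arc comes from a datum with $A\subseteq V$, for which $(V,\fp)$ is a strict flag. We must show that this flag is good.

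\smallskip
\emph{Step 1. An ultraproduct of good flags $(W_i,\fq_i)$ for one datum is good.}
By (B), choose a chart $U$ with $T_2\ll U$, and put $T'=U\times_ST$. After extensions, we may assume that each $W_i$ has algebraically closed fraction field, and that each broken arc comes from an arc in $U$. We then have points of
\[
Q_1((W_i)_{\fq_i})\times_{Q_{12}(\kappa(\fq_i))}Q_2(W_i/\fq_i).
\]
All three rings are strictly henselian. By Lemma \ref{le:product}, these points give such a point for $(W_\omega,\fq_\omega)$.

\smallskip
\emph{Step 2. A datum with a strict flag $(V,\fp)$ has a good strict flag.}
Suppose first that $\partial Q$ is not closed in $|Q_2|$ for some $T'$. Then there is an arc in $Q_2$ from a point $z\in\partial Q$ to a point where $a=0$. There is also an arc in $Q_1$ from a point where $b\ne0$ to $z$. By Lemma \ref{le:compose} they form a broken arc in $Q$, which gives a good strict flag.

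Otherwise $\sigma\in E$ by Lemma \ref{le:partial}, and we derive a contradiction. Put $F=\mathrm H^0(f_{T!}\sigma_!\Lambda)$. By (W1) and (W2), $F$ is isomorphic to $\Lambda$ on $T_1$ and on $T_2$. We may assume that $V$ has algebraically closed fraction field. The pullback of $F$ to $V$ is constant on $V/\fp$ and on $V_\fp$. So its specialization map from the special stalk to the generic stalk is bijective.

The map $A\to V$ extends to the strict henselization of $A$ at the centre of $V$. Its image is a Noetherian local domain $A'\subseteq V$. A generator of the special stalk gives a section of $F$ over $\Spec A'$ with nonzero generic germ. Choose a discrete valuation ring $W$ dominating $A'$. Both $a$ and $b$ are nonzero nonunits in $W$, so
\[
P_W=\Spec W[1/a]\amalg\Spec W/b.
\]
By (W1) and (W2), $F|_W\simeq j_!\Lambda\oplus i_*\Lambda$. Every global section of this sheaf has zero generic germ, a contradiction.

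\smallskip
\emph{Step 3. The case where $V$ has rank two.}
Apply Step 2 to the pullback of the datum to each $A_\lambda\supseteq A$. We obtain good strict flags $(W_\lambda,\fq_\lambda)$ over $A_\lambda$. Their ultraproduct is a strict flag over $A$, and it is good by Step 1.

Consider $V\to W_\omega$. The three primes of $V$ are distinguished by which of $a$ and $b$ they contain. Hence $0$, $\fq_\omega$ and the maximal ideal of $W_\omega$ contract to $0$, $\fp$ and the maximal ideal $\fm$ of $V$. So $(W_\omega,\fq_\omega)$ is an extension of $(V,\fp)$, and $(V,\fp)$ is good.

\smallskip
\emph{Step 4. The general case.}
For $A_\lambda\supseteq A$, put $\fp_\lambda=\fp\cap A_\lambda$ and $\fm_\lambda=\fm\cap A_\lambda$. Choose a discrete valuation ring dominating $(A_\lambda)_{\fp_\lambda}$. In its residue field, choose a valuation ring of rank one dominating $(A_\lambda/\fp_\lambda)_{\fm_\lambda}$. Their composite is a flag $(W_\lambda,\fq_\lambda)$ of rank two, whose primes contract to $0$, $\fp_\lambda$ and $\fm_\lambda$.

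Step 3 shows that every broken arc of rank two comes from an arc after extension, so these flags are good. Their ultraproduct is good by Step 1, and it is an extension of $(V,\fp)$.
\end{proof}

\begin{lemma}\label{le:open}
If $Y$ is excisive and satisfies {\rm(B)}, then $Y$ is locally bounded.
\end{lemma}

\begin{proof}
Take charts $U_0\ll U_1\ll U_2$, and let $A\subseteq|Y|$ be the complement of the image of $U_1$. By Chevalley's theorem, its preimage in every chart is constructible. Define $A^+$ as before Lemma \ref{le:closure}.

Let $T\ll U$ be charts. A point of $T$ maps to $A^+$ if and only if it maps to the image of the closure of the preimage of $A$ in $U$. So the preimage of $A^+$ in $T$ is constructible. It is stable under specialization by Lemma \ref{le:compose}. Thus $A^+$ is closed.

Its complement $O$ contains the image of $U_0$, since $U_0\ll U_1$. It is contained in the image of $U_1$, so $U_2\times_YO\to O$ is a v-cover. Replace the source by a finite disjoint union of affine open subsets covering it. As $U_0$ varies, the substacks $O$ cover $Y$.
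\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
The implication $(1)\Rightarrow(2)$ was shown in the proof of Theorem \ref{th:main}, and $(2)\Rightarrow(3)$ is clear. Now assume (2), or assume (3) with $Y$ locally bounded or countably presented. Then (B) holds by Proposition \ref{pr:B}. So $Y$ is excisive by Proposition \ref{pr:excision}, and locally bounded by Lemma \ref{le:open}.
\end{proof}

\section{Examples and complements}\label{s:examples}

We now check excision in concrete cases and show that $(\Delta)$ is needed. When testing a broken arc over $(V,\fp)$, we may assume that $V$ has algebraically closed fraction field. The rings $V$, $V_\fp$ and $V/\fp$ are then strictly henselian. We write $\kappa=\kappa(\fp)$.

\subsection{Quotient stacks}

\begin{lemma}\label{le:algebraic}
Every algebraic stack $Y$ is excisive.
\end{lemma}

\begin{proof}
Lift $\Spec V/\fp\to Y$ to an affine scheme $W$ smooth over $Y$. By Hensel's lemma, the resulting $\kappa$-point of $W\times_Y\Spec V_\fp$ extends to a section. So the broken arc lifts to $W$, where it comes from an arc.
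\end{proof}

\begin{proof}[Proof of Corollary \ref{co:groupoid}]
The stack $[U/R]$ is locally of finite presentation and satisfies $(\Delta)$. An affine \'etale atlas of $U$ is a v-cover of it. By Theorem \ref{th:criterion} and the proof of Theorem \ref{th:main}, it remains to prove excision when $s$ is universally open or universally closed.

A broken arc is given by $u_1\in U(V_\fp)$, $u_2\in U(V/\fp)$ and an arrow $r\in R(\kappa)$ from $u_1|_\kappa$ to $u_2|_\kappa$. If $s$ is universally open, it lifts generizations. So after an extension, $r$ lifts to an arrow over $V_\fp$ with source $u_1$. If $s$ is universally closed, so is $t$. By the valuative criterion, $r$ then extends, after an extension, to an arrow over $V/\fp$ with target $u_2$.

In either case we can replace one of $u_1,u_2$ by an isomorphic object so that $r$ becomes an identity. The broken arc then lifts to $U$, and Lemma \ref{le:algebraic} applies.
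\end{proof}

\begin{proof}[Proof of Corollary \ref{co:BG}]
By Theorem \ref{th:criterion}, we must decide when $BG$ is excisive. Broken arcs over $(V,\fp)$ are classified by the double cosets
\[
G(V_\fp)\backslash G(\kappa)/G(V/\fp),
\]
and arcs give the trivial one. If $\Spec V_\fp\to S$ is constant, then $G(V_\fp)\to G(\kappa)$ is surjective, because reduced groups over an algebraically closed field are smooth.

Otherwise $V$ is flat over $S$, and $V/\fp$ lies over a closed point $x$. The image of $G(V_\fp)$ is contained in $G^{\mathrm{fl}}(\kappa)$. By flatness, every element of $G^{\mathrm{fl}}(\kappa)$ lies in that image after an extension. Since $G_x\to G^{\mathrm{fl}}_x\backslash G_x$ is faithfully flat, the class of $h\in G(\kappa)$ becomes trivial after an extension exactly when its image in $G_x^{\mathrm{fl}}\backslash G_x$ extends over an extension of $V/\fp$.

Up to extension, every valuation ring over $x$ occurs as $V/\fp$. So excision is the valuative criterion of properness for these homogeneous spaces.
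\end{proof}

\begin{remark}
Over a field, the ind-scheme $\dP^\infty=\varinjlim\dP^m$ is excisive and countably presented, and it satisfies $(\Delta)$. It is not locally bounded, since no nonempty open subset lies in a single $\dP^m$. By Theorem \ref{th:criterion}, it has no weak pushforward on the categories $\cD$ defined by $*$-pullback.
\end{remark}

\subsection{The condition on the diagonal}

\begin{proposition}\label{pr:diagonal}
Let $S=\Spec\mathbb C[[\tau]]$ and $\Lambda=\mathbb F_\ell$. There is an excisive and locally bounded stack $f\colon Y\to S$ whose diagonal lies in $E$, such that the formalism $\cD$ does not extend to any class of morphisms containing $E$ and $f$.
\end{proposition}

\begin{proof}
Let $\Gamma=\dZ/\ell$, and let $0$ be the closed point of $S$. Let $\cG$ be the quotient of the sheaf of groups $S\times\Gamma$ by the subgroup $(S\times\{e\})\cup(0\times\Gamma)$. On a strictly henselian local ring, its value is trivial if $\tau=0$, and is $\Gamma$ otherwise. Put $Y=B\cG$. The section $s\colon S\to Y$ is a v-cover. The stack $Y$ is excisive, because $\cG(V_\fp)\to\cG(\kappa)$ is surjective.

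The sheaf $\cG$ is the union of $\ell$ closed copies of $S$ glued at $0$. The finite morphism $S\times\Gamma\to\cG$ satisfies the hypothesis of Lemma \ref{le:strata}. By (E6), $\cG\to S$ is prim. Hence the diagonal of $f$ lies in $E$, and $s$ is prim. The diagonal of $s$ is a closed immersion, so $\delta_s\simeq\Lambda$ and $s_!\simeq s_*$.

Suppose that $f_!$ exists, and apply it to the unit $\Lambda\to s_*\Lambda$. We obtain a map of sheaves $\mathrm H^0(f_!\Lambda)\to\Lambda$ on $S$. It is bijective at $0$, where $f$ is an isomorphism. It is therefore surjective at the generic point as well.

But the generic fibre of $f$ is the Deligne--Mumford stack $B\Gamma$, on which $f_!$ is group homology. There the map is induced on coinvariants by the norm $\Lambda\to\Lambda[\Gamma]$. It is multiplication by $\ell$, which is zero. This is a contradiction.
\end{proof}

\end{document}
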